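\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bfT}{\mathbf T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cJ}{\mathcal J}
\newcommand{\rmd}{\mathrm d}
\newcommand{\osc}{\mathrm{osc}}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{Sharp Lower Tail for the Cover Time of the Planar Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bfT_N$ be the time by which a simple random walk with unit edge rates has visited every vertex of the $N\times N$ discrete torus. We determine the lower tail of $\bfT_N$ up to universal constant factors in the exponent:
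\[
-\log\bbP(\bfT_N\le tN^2)\asymp N^2\,t^{-1/4}e^{-2\sqrt{\pi t}},
\]
uniformly from linear times up to the window in which $\bfT_N$ is tight. When $t$ is a fraction $\gamma$ of its typical value, this gives the exact order of the rate $N^{2(1-\sqrt\gamma)+o(1)}$ found by Comets, Gallesco, Popov and Vachkovskaia. We also obtain the left tail of the limit law, and show that a walk conditioned to cover early has a flat occupation profile. The lower bound on the probability is proved by assembling a covering trajectory from the loop soup of a Gaussian free field held above a wall.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and results}

\subsection{Setup and main result}
Let $X=(X_s:s\ge0)$ be a continuous time simple random walk on $\bbT=(\bbZ/N\bbZ)^2$, which crosses each edge at rate $1$ and starts from a uniformly chosen vertex. Its \emph{cover time} is
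\[
\bfT_N:=\min\{s\ge0:\ X[0,s]\text{ visits every vertex of }\bbT\}.
\]
It is now known that $\sqrt{\bfT_N/N^2}$ stays within $O(1)$ of
\[
\sqrt{t_N^C}:=\frac1{\sqrt\pi}\log N-\frac1{4\sqrt\pi}\log\log N .
\]
This paper is about the probability of finishing earlier. Set
\begin{equation}\label{e:I}
I=I(N,t):=N^2\,t^{-1/4}e^{-2\sqrt{\pi t}} .
\end{equation}

\begin{mainthm}\label{t:A}
There are constants $c,C,t_0,I_0\in(0,\infty)$ such that, whenever $t\ge t_0$ and $I(N,t)\ge I_0$,
\[
e^{-CI}\le\bbP(\bfT_N\le tN^2)\le e^{-cI}.
\]
\end{mainthm}

Since $I(N,t_N^C)\asymp1$, the condition $I\ge I_0$ removes only a bounded part of the window of tightness. Three regimes deserve separate mention.
\begin{itemize}
\item For $u$ between a large constant and $\frac12\sqrt{t_N^C}$,
\[
-\log\bbP\Big(\sqrt{\bfT_N/N^2}\le\sqrt{t_N^C}-u\Big)\asymp e^{2\sqrt\pi\,u}.
\]
Letting $N\to\infty$ gives the left tail of the limit law, which is a randomly shifted Gumbel law. The Gumbel variable alone would give $e^{4\sqrt\pi u}$, so the shift halves the rate.
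\item For fixed $\gamma\in(0,1)$ and large $N$,
\[
-\log\bbP\big(\bfT_N\le\gamma\,t_N^CN^2\big)\asymp\gamma^{-1/4}\Big(\frac{N^2}{\sqrt{\log N}}\Big)^{1-\sqrt\gamma}.
\]
\item For fixed $t\ge t_0$ the probability is exponentially small in the volume, with a rate of order $t^{-1/4}e^{-2\sqrt{\pi t}}$.
\end{itemize}
The theorem also holds for the discrete time walk run for $4tN^2$ steps. Indeed, the number of jumps made by time $tN^2$ differs from its mean by more than $\sqrt tN^2$ with probability at most $2e^{-cN^2}$, and changing $t$ by $O(\sqrt t)$ changes $I$ by a bounded factor.

The second result describes how an early cover is achieved.

\begin{mainthm}\label{t:B}
Under the assumptions of Theorem~\ref{t:A}, let $K=\lceil N/\sqrt I\,\rceil$ and partition $\bbT$ into rectangles $Q_i$ with sides in $[20K,40K]$. Let $\ell_i$ be the time spent in $Q_i$ up to time $tN^2$, divided by $|Q_i|$. Then
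\[
\bbP\Big(\frac1{N^2}\sum_i|Q_i|\,|\ell_i-t|>C\sqrt t\ \Big|\ \bfT_N\le tN^2\Big)\le e^{-I}.
\]
\end{mainthm}

Without the conditioning, each $\ell_i$ has standard deviation of order $\sqrt{t\log(N/K)}$. The conditioning therefore suppresses the logarithmic fluctuations on the scales above $K$.

We expect $I^{-1}\log\bbP(\bfT_N\le tN^2)$ to converge as $t$ and $I$ tend to infinity. This is not proved here: our constants $c$ and $C$ do not match.

\subsection{Context and historical background}
The leading order of $\bfT_N$ was found by Dembo, Peres, Rosen and Zeitouni~\cite{DPRZ}. The second order term was bounded by Ding~\cite{Ding12} and identified by Belius and Kistler~\cite{BK} for Brownian motion and by Abe~\cite{Abe} for the walk. Tightness, conjectured in~\cite{BZ}, was proved on the sphere in~\cite{BRZ}, and for planar domains with wired boundary by Louidor and Saglietti~\cite{LS24}. Convergence in law followed in 2026, for wired domains~\cite{LS26}, for the discrete torus~\cite{Zhou} and for Brownian motion on the torus~\cite{DRZ}.

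These results describe deviations of bounded size. Much less was known further out. The closest earlier result is that of Comets, Gallesco, Popov and Vachkovskaia~\cite{CGPV}:
\[
\bbP\Big(\bfT_N\le\frac\gamma\pi N^2\log^2N\Big)=\exp\big(-N^{2(1-\sqrt\gamma)+o(1)}\big),\qquad\gamma\in(0,1).
\]
At linear times, Benjamini, Gurel-Gurevich and Morris~\cite{BGM} proved that covering is exponentially unlikely on graphs of bounded degree, and Dubroff and Kahn~\cite{DK} removed the degree assumption. For tori of dimension at least three see~\cite{LSX}. The Gaussian counterparts of the problem are the lower tail of the maximum of the free field~\cite{Ding13} and its entropic repulsion from a wall~\cite{BDG}.

The formula~\eqref{e:I} has a simple meaning. Choose $K$ so that $t_K^C=t$. Then $I\asymp N^2/K^2$, and Theorem~\ref{t:A} says that each box of side $K$ costs a constant factor. The power $t^{-1/4}$ comes from the second order term of $t_K^C$. The centering of the maximum of the free field would give $t^{-3/8}$ instead, so the domination of local times by the free field~\cite{Lupu,Zhai} cannot by itself give the right order.

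To turn this picture into a proof, the local time in every box has to be controlled to within $O(\sqrt t)$, which is less than its natural fluctuation. The total time is fixed, so positive correlation between covering events is not available. Moreover, the walk crosses each box about $t$ times, so one cannot afford even a constant factor per crossing.

Several ingredients come from earlier work. The upper bound follows the strategy of~\cite{CGPV}, in which disjoint boxes are decoupled by soft local times~\cite{PT}, and it uses the tightness proved in~\cite{Zhou} as a black box. The division of time into two phases, and the lengths of the phases, are those of~\cite{LS24}, which build on the treatment of the tree in~\cite{CLS}. The isomorphism theorems are from~\cite{EKMRS,LeJan}; their use for cover times goes back to~\cite{DLP}. Our bound on self-intersections adapts the dyadic method of Varadhan and Le Gall~\cite{LeGall}, and our Exchange Lemma rests on an interpolation in the manner of Slepian.

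\section{Top-level proof}\label{s:2}
We first reduce Theorems~\ref{t:A} and~\ref{t:B} to three statements, which are proved in the later sections.

\subsection{Notation}
The origin of $\bbT$ is $o$, and $\bbP_z$ is the law of the walk started at $z$. For a path, or a family of paths, $\Gamma$ we write $|\Gamma|$ for its total duration and $L_\Gamma(x)$ for the time it spends at $x$. We put $L_t:=L_{X[0,t]}$ and $\langle f,g\rangle:=\sum_xf(x)g(x)$. A \emph{loop} rooted at $z$ is a path from $z$ to $z$, possibly constant. Such loops carry the measure
\[
W_z(\rmd\gamma):=\int_0^\infty\bbP_z\big(X[0,s]\in\rmd\gamma,\ X_s=z\big)\,\rmd s .
\]
We write $p_s:=\bbP_o(X_s=o)$. The constants $c,C$ are universal unless stated otherwise, and may change from line to line.

\subsection{Time reparametrization}
From now on the edge rate is $1/(2\pi)$, as in~\cite{LS24}, and the cover time is $\tau=2\pi\bfT_N$. We describe times by the scale to which they correspond. Given $K$, set
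\[
n:=\log K,\qquad\theta_K:=2n^2-n\log n,\qquad M:=N^2/K^2 .
\]
In all statements below $K$ is an integer, larger than a universal constant. A \emph{$K$-partition} is a partition of $\bbT$ into rectangles $Q_i$ with sides in $[20K,40K]$. We write $\ell_i(t)$ for the average of $L_t$ over $Q_i$.

\begin{thm}\label{t:up}
For every $A$ there is $C=C(A)$ such that, for $N\ge20K$, every $K$-partition and every $t\le3n^2N^2$,
\[
\bbP\Big(\tau\le t,\ \sum_i\big(\theta_K-\ell_i(t)\big)_+\ge CnM\Big)\le e^{-AM}.
\]
\end{thm}

\begin{thm}\label{t:low}
For $N\ge2K$ we have $\bbP\big(\tau\le(\theta_K+Cn)N^2\big)\ge e^{-CM}$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{t:A} and~\ref{t:B}]
Let $\theta=2\pi t$ and define the real number $K_*$ by $\theta_{K_*}=\theta$. Since $\sqrt{2\theta_K}=2n-\frac12\log n+o(1)$, we have $K_*^2\asymp\theta^{1/4}e^{\sqrt{2\theta}}$, that is, $N^2/K_*^2\asymp I$. For fixed $u$, multiplying $K$ by $e^u$ changes $\theta_K$ by $(4+o(1))un$.

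The lower bound in Theorem~\ref{t:A} is Theorem~\ref{t:low} with $K=\lfloor e^{-u}K_*\rfloor$, where $u$ is a large constant. For the upper bound take $K=\lceil e^uK_*\rceil$. At time $\theta N^2$ we have $\sum_i|Q_i|\ell_i=\theta N^2$, and hence
\[
\sum_i(\theta_K-\ell_i)_+\ge(\theta_K-\theta)M/1600 .
\]
For large $u$ the right side exceeds the threshold in Theorem~\ref{t:up} with $A=1$.

In Theorem~\ref{t:B} we have $K\asymp K_*$, so $\theta\le\theta_K+Cn$. Also $\sum_i|Q_i||\ell_i-\theta|=2\sum_i|Q_i|(\theta-\ell_i)_+$. Apply Theorem~\ref{t:up} with $A$ large, and divide by the lower bound in Theorem~\ref{t:A}.
\end{proof}

\subsection{Separation into Phases A and B}
The proof of Theorem~\ref{t:low} splits $\theta_K$ into
\[
t^A:=2n^2-\tfrac32n\log n\qquad\text{and}\qquad t^B:=\tfrac12n\log n .
\]
Phase A is a walk of duration about $t^AN^2$. Phase B consists of loops, of total duration about $t^BN^2$, which are inserted along this walk. To define them, let
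\[
a:=K^{-2}n^{-1/2},\qquad T_*:=K^2n^{-3},\qquad\theta':=2n^2\Big(1-\frac1{\log n}\Big),
\]
and put
\[
\rho_z(\rmd\gamma):=e^{-a|\gamma|}1_{\{|\gamma|\ge T_*\}}W_z(\rmd\gamma),\qquad
S:=\int_0^\infty sp_se^{-as}\rmd s,\qquad
\beta:=\frac{t^B+n}S,\qquad\varepsilon:=\frac\beta{\theta'} .
\]
For a finite family $\Gamma$ of paths, let $\Psi(\Gamma)$ be the probability that $\Gamma$, together with a Poisson process of loops of intensity $\varepsilon\sum_zL_\Gamma(z)\rho_z$, visits every vertex. Note that $\Psi(\Gamma)$ is an increasing function of $L_\Gamma$.

\begin{thm}[Phase A]\label{t:phA}
For $N\ge2K$ we have $\bbE\,\Psi\big(X[0,(t^A+Cn)N^2]\big)\ge e^{-CM}$.
\end{thm}

\begin{thm}[Phase B]\label{t:phB}
For $N\ge2K$ and $t\le2n^2N^2$,
\[
\bbE\,\Psi(X[0,t])\le e^M\,\bbP\big(\tau\le t+(t^B+4n)N^2\big)^{1/2}+e^{-n^{1/4}M}.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{t:low}]
Use Theorem~\ref{t:phB} with $t=(t^A+Cn)N^2$. For large $K$ its last term is less than half of the bound in Theorem~\ref{t:phA}, and $t^A+t^B=\theta_K$.
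\end{proof}

\subsection{Overview of the rest of the proof}
Phase A starts from a free field of height $\sqrt{t^A}+O(1)$ which stays away from zero everywhere. For a Gaussian field this is easily arranged at cost $e^{-CM}$. The square of the field is the occupation field of a loop soup, so we obtain a collection of loops which covers the torus and has the right total duration.

The long loops are few, and they can be joined into one trajectory at a small cost. The short loops are far too many for this. The Exchange Lemma replaces them by the loops of Phase B without decreasing the probability of covering \emph{any} given set. The time $t^B$ is exactly the price of this replacement.

It remains to compare a walk with inserted loops to an ordinary walk. The density of the former is at most the exponential of a centered self-intersection time, and the Self-intersection Lemma shows that this density is harmless. This gives Theorem~\ref{t:phB}.

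For Theorem~\ref{t:up} we represent the excursions into disjoint boxes by independent Poisson processes. A variational estimate shows that the levels at which the walk stops using these processes are, on average, within $O(n)$ of the $\ell_i$, except with probability $e^{-AM}$.

\subsection*{Organization of the paper}
Section~\ref{s:3} collects preliminary statements, two of which are proved in Appendix~\ref{s:app}. Section~\ref{s:4} contains the two key lemmas. Theorems~\ref{t:phA}, \ref{t:phB} and~\ref{t:up} are proved in Sections~\ref{s:5}, \ref{s:6} and~\ref{s:7}, respectively.

\section{Preliminaries}\label{s:3}

\subsection{Random walk preliminaries}
\subsubsection{Heat kernel and Green function}
Let $\cG$ be the generator of $X$, let $G_b(x,y):=(b-\cG)^{-1}(x,y)$, and write $G_b:=G_b(o,o)$. We use the following standard consequences of the local limit theorem (see~\cite{LL}):
\begin{equation}\label{e:hk}
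p_s\asymp\frac1{1+s}+\frac1{N^2},\qquad
\bbP_x(X_s=y)\ge\frac cs\,e^{-C|x-y|^2/s}\quad\text{for }s\ge|x-y|\vee1,
\end{equation}
and, for $N\ge2K$ and $|x-y|\le2K$,
\begin{equation}\label{e:green}
G_{K^{-2}}(x,y)=\log\frac K{|x-y|\vee1}+O(1).
\end{equation}
Put $\chi:=1+1/(aN^2)=1+\sqrt n/M$, and let $g$ be the total mass of $\rho_z$. In the same way,
\begin{equation}\label{e:par}
G_a=n+O(\sqrt n),\qquad S\asymp\frac\chi a,\qquad g\le C\chi\log n,\qquad
\beta\asymp\frac{an\log n}\chi,\qquad\varepsilon\asymp\frac{a\log n}{\chi n}.
\end{equation}

The only result on cover times that we use is the following. It is needed for Theorem~\ref{t:up} alone.

\begin{thm}[Zhou~\cite{Zhou}]\label{t:Z}
The random variables $(\tau/N^2-\theta_N)/\log N$ converge in law as $N\to\infty$. In particular they are tight.
\end{thm}

\subsubsection{Excursions into a box}
For a large integer $k$ let $U_k:=\{|x|_\infty\le k\}$ and $D_k:=\{|x|_\infty<4k\}$, and let $\partial D_k$ be the outer boundary of $D_k$. For $w\in\partial D_k$, let $q(w,x)$ be the rate at which a walk at $w$ starts an excursion into $D_k$ whose first vertex in $U_k$ is $x$. Put $q(x):=\sum_wq(w,x)$. When $q(x)>0$, let $\omega_x:=q(\cdot,x)/q(x)$. By reversibility, $\omega_x$ is the exit distribution from $D_k$ of a walk from $x$, conditioned not to return to $U_k$.

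A \emph{$k$-cloud} is a Poisson process of pairs $(u,\gamma)$, $u\ge0$, with intensity
\[
\rmd u\otimes\sum_xq(x)\,\bbP_x\big(X\text{ stopped on }\partial D_k\in\rmd\gamma\big).
\]
Let $\Lambda_k$ be the least $u$ such that the paths of height at most $u$ cover $U_k$. Equivalently, $\Lambda_k$ is the local time at the boundary ($\partial$-time) which the walk on $D_k$ with wired boundary needs in order to cover $U_k$.

\begin{lem}\label{l:cloud}
Let $D^j$ be translates of $D_k$ with disjoint closures, lying in $\bbT$ or inside a larger wired square. The walk can be coupled with independent $k$-clouds so that the following holds for all $j$ and $t$. The excursions into $D^j$ which start from $\partial D^j$ by time $t$ and hit $U^j$, observed from their first visit to $U^j$, are exactly the paths $(u,\gamma)$ of the $j$-th cloud with $u\le\langle L_t,\omega^j_{\gamma(0)}\rangle$.
\end{lem}

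\begin{lem}\label{l:prof}
\begin{enumerate}
\item[(i)] Take a $k$-partition of $\bbT$ and $m$ translates $D^j$ of $D_k$. Suppose that the closure of $D^j$ lies in $Q_{i(j)}$, and that each rectangle contains at most two translates. Let $\osc_j:=\max_x|\langle L_t,\omega_x^j\rangle-\ell_{i(j)}(t)|$. Then for $\lambda>0$,
\[
\bbE\exp\Big(\lambda\sum_j\osc_j\Big)\le2^m\exp(C\lambda^2t/k^2).
\]
\item[(ii)] Let $L$ be the occupation field of the walk on the wired $D_k$ at $\partial$-time $u$. Let the measures $\omega'_x$ belong to a translate of $D_{k'}$ whose closure lies in $U_k$, where $k'\le k/10$. Then for $0<\lambda\le c/\log(k/k')$,
\[
\bbE\exp\big(\lambda\max_x|\langle L,\omega'_x\rangle-u|\big)\le2\exp\big(C\lambda^2u\log(k/k')\big).
\]
\end{enumerate}
\end{lem}

\subsection{Loop soup and free field preliminaries}
The loop measure is $\mu(\rmd\gamma):=|\gamma|^{-1}\sum_zW_z(\rmd\gamma)$. Let $\mu^o$ be its restriction to the loops which avoid $o$. Let $G^o$ be the Green function of the walk killed at $o$, and let $\sigma_u$ be the inverse local time at the starting point of the walk.

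\begin{thm}[\cite{LeJan,EKMRS}]\label{t:iso}
\begin{enumerate}
\item[(i)] Let $b>0$ and let $\cL$ be a Poisson process of intensity $\frac12e^{-b|\gamma|}\mu$. Then $L_\cL$ has the law of $\varphi^2$, where $\varphi$ is a centered Gaussian field with covariance $\frac12G_b(\cdot,\cdot)$.
\item[(ii)] Let $v>0$, let $\gamma_0=X[0,\sigma_{v^2}]$ under $\bbP_o$, and let $\cL$ be an independent Poisson process of intensity $\frac12\mu^o$. Then $L_{\gamma_0}+L_\cL$ has the law of $(v+\varphi^o)^2$, where $\varphi^o$ is a centered Gaussian field with covariance $\frac12G^o$.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{DiRoZe}}]\label{t:max}
Consider centered Gaussian fields on squares of side $K$, whose covariances are $\frac12\log\frac K{|x-y|\vee1}+O(1)$ uniformly. Their maxima are tight around $\sqrt2\,n-\frac3{4\sqrt2}\log n$.
\end{thm}

We also need the description of the loops through a vertex $x$. Changing the root of a loop preserves $\sum_zW_z$. Hence, for a function $F$ which does not depend on the root,
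\begin{equation}\label{e:root}
\int F\,1_{\{L_\gamma(x)>0\}}\,\rmd\mu=\int\frac F{L_\gamma(x)}\,\rmd W_x .
\end{equation}
Moreover, $W_x=\int_0^\infty\bbP_x(X[0,\sigma_\ell]\in\cdot)\,\rmd\ell$. Let $\nu$ be the excursion measure at $x$, whose total mass is $2/\pi$, and put $\nu_b(\rmd e):=e^{-b|e|}\nu(\rmd e)$. Under $e^{-b|\gamma|}W_x$, the variable $\ell=L_\gamma(x)$ has density $e^{-\ell/G_b}$, and given $\ell$ the excursions form a Poisson process of intensity $\ell\nu_b$. Here $1/G_b=b+\int(1-e^{-b|e|})\,\rmd\nu$. Differentiating at $b=a$ gives
\begin{equation}\label{e:der}
1+\int|e|\,\rmd\nu_a=S/G_a^2 .
\end{equation}

\section{Two key technical lemmas}\label{s:4}

\subsection{Exchange Lemma}
Put $T_0:=K^2n^{1/4}$. A loop is \emph{short} if $|\gamma|\le T_0$, and \emph{long} otherwise. We let each loop $\gamma$ \emph{mark} each vertex $x$ with probability $1-e^{-L_\gamma(x)}$, all independently. Thus a family $\cL$ marks every vertex with conditional probability $\prod_x(1-e^{-L_\cL(x)})$.

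\begin{lem}[Exchange Lemma]\label{l:ex}
Let $\cS$ be a Poisson process of short loops with intensity at most $\frac12\mu$. Let $\cB$ be a Poisson process of intensity $\beta\sum_z\rho_z$. Then, for every $U\subseteq\bbT$,
\[
\bbP(\cS\text{ marks all of }U)\le\bbP(\cB\text{ visits all of }U).
\]
\end{lem}

\begin{proof}
The non-empty sets marked by the loops of $\cS$ form a Poisson process of subsets of $\bbT$, of finite intensity $\eta_0$. The ranges of the loops of $\cB$ form one of intensity $\eta_1$. Write $\eta_i[V]$ for the mass of the sets which contain $V$.

Consider a Poisson process of intensity $(1-s)\eta_0+s\eta_1$, and let $V_s$ be the part of $U$ which it leaves uncovered. Adding one set completes the cover exactly when that set contains $V_s$. Therefore
\[
\frac{\rmd}{\rmd s}\bbP(V_s=\emptyset)=\bbE\big[\eta_1[V_s]-\eta_0[V_s];\ V_s\ne\emptyset\big].
\]
It suffices to show that $\eta_0[V]\le\eta_1[V]$ for every non-empty $V$.

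Fix $x\in V$. Let $H(\ell)$ be the probability that a Poisson process of excursions from $x$, of intensity $\ell\nu_a$, visits all of $V\setminus\{x\}$. Put $Y:=\int_0^\infty e^{-\ell/G_a}H(\ell)\,\rmd\ell$. Short loops satisfy $1\le e^{aT_0}e^{-a|\gamma|}$, so~\eqref{e:root} gives
\[
\eta_0[V]\le\frac{e^{aT_0}}2\int_0^\infty\frac{1-e^{-\ell}}\ell\,e^{-\ell/G_a}H(\ell)\,\rmd\ell
\le\frac{e^{aT_0}}2\,\frac{\log(1+G_a)}{G_a}\,Y .
\]
In the second step we used that the increasing function $H$ and the decreasing function $(1-e^{-\ell})/\ell$ are negatively correlated under the exponential law of mean $G_a$.

The intensity of $\cB$ is $\beta|\gamma|1_{\{|\gamma|\ge T_*\}}e^{-a|\gamma|}\mu$. The weight $|\gamma|1_{\{|\gamma|\ge T_*\}}$ is at least the total duration of those excursions from $x$ which last at least $T_*$. We apply~\eqref{e:root} and the Mecke formula, and ignore the vertices visited by the added excursion. With~\eqref{e:der} this gives
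\[
\eta_1[V]\ge\beta Y\int|e|1_{\{|e|\ge T_*\}}\rmd\nu_a\ge\beta Y\big(S/G_a^2-1-T_*\big).
\]
By~\eqref{e:par}, $(1+T_*)G_a^2/S=O(n^{-3/2})$. Since $aT_0=n^{-1/4}$, we also have
\[
\tfrac12e^{aT_0}G_a\log(1+G_a)=t^B+O(n^{3/4}\log n).
\]
As $\beta S=t^B+n$, the inequality $\eta_0[V]\le\eta_1[V]$ follows.
\end{proof}

\subsection{Self-intersection Lemma}
For a function $f\ge0$ supported in $[1,\infty)$, let
\[
A_f(t):=\int_0^t\rmd s\int f(r)1_{\{X_s=X_{s+r}\}}\rmd r,\qquad\text{so that}\qquad\bbE A_f(t)=t\int f(r)p_r\,\rmd r .
\]
This functional appears whenever loops are placed in a trajectory. Suppose that a path is assembled from pieces of the walk and from $k$ loops, each drawn from the measure $W_z$ at the current position $z$. By the Markov property, the result is distributed as a single walk restricted to the event $\bigcap_i\{X_{s_i}=X_{s_i+r_i}\}$, where $[s_i,s_i+r_i]$ are the intervals occupied by the loops. The durations $r_i$ carry Lebesgue measure, and so do the $s_i$ when the positions of the loops are integrated. Giving each loop the weight $f(r_i)$ then produces the density
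\begin{equation}\label{e:splice}
\int\limits_{0<s_1<s_1+r_1<s_2<\dots<s_k+r_k<t}\ \prod_{i=1}^kf(r_i)1_{\{X_{s_i}=X_{s_i+r_i}\}}\,\rmd r_i\,\rmd s_i\ \le\ \frac{A_f(t)^k}{k!}
\end{equation}
with respect to the law of the walk.

\begin{lem}[Self-intersection Lemma]\label{l:si}
For $T=1,2,4,\dots$ let $f_T:=T(1+T/N^2)\sup_{[T,2T)}f$. If $\sum_Tf_T\le c$, then
\[
\log\bbE\,e^{A_f(t)-\bbE A_f(t)}\le C\Big(\sum_Tf_T\sqrt{1+t/T}\Big)^2 .
\]
\end{lem}

\begin{proof}
Let $L,L'$ be the occupation fields of two independent walks from $o$ of duration $2T$. For an integer $p\ge1$ and $b=p/(2T)$,
\[
\bbE\prod_{i=1}^pL(x_i)\le e^p\sum_\pi G_b(o,x_{\pi(1)})G_b(x_{\pi(1)},x_{\pi(2)})\cdots G_b(x_{\pi(p-1)},x_{\pi(p)}),
\]
where the sum is over permutations. By~\eqref{e:hk},
\[
\sum_xG_b(o,x)^2=\int_0^\infty sp_se^{-bs}\rmd s\le CT(1+T/N^2)/p .
\]
Squaring the first bound and summing over $x_1,\dots,x_p$, we obtain
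\[
\bbE\langle L,L'\rangle^p\le e^{2p}(p!)^2\big(CT(1+T/N^2)/p\big)^p\le p!\,\big(C'T(1+T/N^2)\big)^p .
\]

Let $Y_{T,j}$ be the contribution to $A_f(t)$ of $r\in[T,2T)$ and $s\in[jT,(j+1)T)$. Seen from time $(j+1)T$, the past and the future of the walk are independent walks. Hence $\bbE Y_{T,j}^p\le p!(Cf_T)^p$. The variable $Y_{T,j}$ depends only on the increments during $[jT,(j+3)T]$. Splitting the indices $j$ by their residue modulo $3$, we find that $Y_T:=\sum_jY_{T,j}$ satisfies
\[
\log\bbE\,e^{\lambda(Y_T-\bbE Y_T)}\le C\lambda^2v_T^2\quad\text{for }0\le\lambda f_T\le c,\qquad\text{where }v_T:=f_T\sqrt{1+t/T}.
\]
To finish, apply H\"older's inequality over $T$ with the weights $\frac12\big(f_T/\sum_{T'}f_{T'}+v_T/\sum_{T'}v_{T'}\big)$.
\end{proof}

\section{Proof of Theorem~\ref{t:phA} (Phase A)}\label{s:5}
The gluing of the long loops is done differently for $M\ge\sqrt n$ and for $M<\sqrt n$. Both cases start from the same Gaussian estimate, and both use the following bound. If $\cS$ is as in the Exchange Lemma, then by~\eqref{e:hk}
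\[
\log\bbE\,e^{|\cS|/T_0}\le\frac{N^2}{T_0}\int_0^{T_0}p_s\,\rmd s\le\frac{CnN^2}{T_0}.
\]
Therefore
\begin{equation}\label{e:short}
\bbP\big(|\cS|>(C+1)nN^2\big)\le e^{-n^{3/4}M}.
\end{equation}

\subsection{The free field above a wall}
Let $\det'$ denote the product of the non-zero eigenvalues. Define an infinite measure on fields $f:\bbT\to\mathbb R$ by
\[
\Pi(\rmd f):=K^{-1}\pi^{-N^2/2}\,{\det}'(-\cG)^{1/2}\,e^{\langle f,\cG f\rangle}\,\rmd f .
\]

\begin{lem}\label{l:wall}
There are constants $C_1,C$ such that the following holds with $h:=\sqrt2\,n-\frac3{4\sqrt2}\log n+C_1$. Let $E$ be the set of fields with
\[
\Big|\sum_xf(x)^2-t^AN^2\Big|\le CnN^2,\qquad\sum_x(f(x)-h)^2\le CnN^2,
\]
and, if $M<\sqrt n$, also $|f(o)-h|\le n^{9/10}$. Then
\[
\int_E\prod_x\big(1-e^{-f(x)^2}\big)\,\Pi(\rmd f)\ge e^{-CM}.
\]
\end{lem}

\begin{proof}
Let $b=K^{-2}$, and let $\psi$ be a centered Gaussian field with covariance $\frac12G_b(\cdot,\cdot)$. Let $\xi(x)$ be independent standard normal variables. The increasing function $w(y):=1_{\{y>0\}}(1-e^{-y^2})$ satisfies $w(y)\ge1_{\{y\ge2\}}\bbP(\xi(o)\le y-2)$.

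By~\eqref{e:green}, Theorem~\ref{t:max} applies to both $-\psi$ and $\xi-\psi$ on a square of side $K$. So for large $C_1$, the product of $w(h+\psi(x))$ over such a square has expectation at least $1/2$. The torus is covered by $4M$ squares, and $\psi$ is positively associated because its covariances are non-negative~\cite{Pitt}. Hence
\begin{equation}\label{e:fkg}
\bbE\prod_xw(h+\psi(x))\ge2^{-4M}.
\end{equation}

Let $\lambda_p\asymp|p|^2/N^2$, $p\in\bbT$, be the eigenvalues of $-\cG$. The sum $\sum_x\psi(x)$ is normal with variance $N^2K^2/2$. The sum $\sum_x\psi(x)^2$ is a combination of independent $\chi^2_1$ variables with weights $1/(2(b+\lambda_p))$. These weights are at most $K^2/2$, and their squares sum to at most $CN^2K^2$. By Bernstein's inequality, for a large constant $C_2$, both sums are within $C_2N^2$ of their means except with probability $2^{-4M}/4$. If $M<\sqrt n$, the same bound holds for the event $|\psi(o)|>n^{9/10}$, whose probability is at most $e^{-cn^{4/5}}$.

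Removing these events costs at most half of~\eqref{e:fkg}. On what remains $f=h+\psi$ lies in $E$, because $h^2=t^A+O(n)$ and $\bbE\psi(o)^2=O(n)$. There the density of the law of $h+\psi$ with respect to $\Pi$ is
\[
\prod_{p\ne0}\Big(1+\frac b{\lambda_p}\Big)^{1/2}e^{-b\sum_x\psi(x)^2}
\le\exp\Big(C_2M+\frac12\sum_{p\ne0}\Big[\log\Big(1+\frac b{\lambda_p}\Big)-\frac b{b+\lambda_p}\Big]\Big).
\]
Each summand is at most $\min\{\log(1+y),y^2\}$ with $y=b/\lambda_p\asymp M/|p|^2$. The sum is therefore at most $CM$, and the lemma follows.
\end{proof}

\subsection{The case $M\ge\sqrt n$}
Here $\chi\le2$. We first produce a small family of loops $\Gamma$ with $\Psi(\Gamma)$ not too small, and then join its members.

\subsubsection{A small family of loops}
Let $\cL$ and $\varphi$ be as in Theorem~\ref{t:iso}(i), with $b=(Kn)^{-2}$. Since $\det(b-\cG)\ge b\det'(-\cG)$, the law of $\varphi$ has density at least $n^{-1}e^{-b\sum f^2}$ with respect to $\Pi$. On $E$ this is at least $e^{-CM}$. So, with probability at least $e^{-CM}$, the soup $\cL$ marks every vertex and satisfies
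\[
|\cL|\le(t^A+Cn)N^2,\qquad\sum_x\big(\sqrt{L_\cL(x)}-h\big)^2\le CnN^2 .
\]
Write $\cL=\cS\cup\cL'$, where $\cS$ consists of the short loops. By~\eqref{e:short} we may also require $|\cS|\le CnN^2$. Let $Z:=\{z:L_{\cL'}(z)<\theta'\}$. Every $z\in Z$ satisfies $\sqrt{L_\cL(z)}\le h-n/(10\log n)$ or $L_\cS(z)\ge n^2/\log n$. Thus, on our event,
\begin{equation}\label{e:good}
|\cL'|\le(t^A+Cn)N^2\qquad\text{and}\qquad|Z|\le CN^2\frac{\log^2n}n .
\end{equation}
These conditions involve only $\cL'$, which is independent of $\cS$. Apply the Exchange Lemma to the set of vertices not visited by $\cL'$. With $\cB$ independent of $\cL'$, we get
\begin{equation}\label{e:afterex}
\bbP\big(\eqref{e:good}\text{ holds and }\cL'\cup\cB\text{ visits every vertex}\big)\ge e^{-CM}.
\end{equation}

Let $\cB'$ consist of the loops of $\cB$ which are rooted in $Z$, and let $\Gamma:=\cL'\cup\cB'$. For $z\notin Z$ we have $\varepsilon L_\Gamma(z)\ge\beta$. Hence, given $\cL'$ and $\cB'$, the probability that $\cL'\cup\cB$ visits every vertex is at most $\Psi(\Gamma)$.

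The number of loops in $\cL'$ is Poisson, with mean at most $CN^2/T_0+C\log n\le CMn^{-1/4}$. Given $\cL'$ satisfying~\eqref{e:good}, the number in $\cB'$ is Poisson with mean $\beta g|Z|\le CM\log^4n/\sqrt n$. So each of these numbers exceeds $\kappa:=C_3M/\log n$ with probability at most $e^{-C_3M/5}$. In the same way $\log\bbE[e^{a|\cB'|/2}\mid\cL']\le M$, so $|\cB'|>nN^2$ has conditional probability at most $e^{M-\sqrt nM/2}$. For a large constant $C_3$, all these probabilities are much smaller than~\eqref{e:afterex}.

Let $\mu_*$ be the restriction of $\mu$ to $\{|\gamma|\ge T_*\}$. The intensity of $\cL'$ is at most $\mu_*/2$. That of $\cB'$ is at most $(\beta/a)\mu_*$, because $|\gamma|e^{-a|\gamma|}\le1/a$. Their sum is at most $n^2\mu_*$. Writing $\Gamma=\{\gamma_1,\dots,\gamma_k\}$ and $t_1:=(t^A+Cn)N^2$, we conclude that
\begin{equation}\label{e:family}
\sum_{k\le2\kappa}\frac{n^{2k}}{k!}\int\Psi(\Gamma)1_{\{|\Gamma|\le t_1\}}\prod_{i=1}^k\mu_*(\rmd\gamma_i)\ge e^{-CM}.
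\end{equation}

\subsubsection{Joining the loops}
For each family with $k\le2\kappa\le M$, fix an ordering in which the roots $z_1,\dots,z_k$, preceded by $z_0=o$, have consecutive distances $d_i$ with $\sum_id_i\le CN\sqrt M$. Such an ordering exists: visit squares of side about $K$ row by row. Restricting~\eqref{e:family} to tuples in the chosen order removes the factor $1/k!$.

Join $z_{i-1}$ to $z_i$ by a path drawn from $\int\bbP_{z_{i-1}}(X[0,s]\in\cdot,X_s=z_i)\,\rmd s$, where $s$ ranges over $[K(K+d_i),2K(K+d_i)]$. By~\eqref{e:hk} this measure has mass at least $ce^{-Cd_i/K}$. The product of the masses is at least $e^{-CM}$, and the total duration of the joining paths is at most $CN^2$. Concatenate the joining paths and the loops, and continue by a free walk up to time $t_2:=t_1+CN^2\le2n^2N^2$. As $\Psi$ is increasing, \eqref{e:family} gives
\begin{equation}\label{e:R}
\bbE_o\big[\Psi(X[0,t_2])\,R\big]\ge e^{-CM}.
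\end{equation}
Here $R$ is the sum over $k\le2\kappa$ of the left side of~\eqref{e:splice}, with $t=t_2$ and $f(r)=n^2r^{-1}1_{\{r\ge T_*\}}$.

We claim that $\bbE R^2\le e^{CM}$. Put $T_1:=K^2n^4$. Then $R\le R_1R_2$, where $R_1$ is the same sum with all $r_i\le T_1$, and $R_2$ is the same sum with all $r_i>T_1$.

The factor $R_2$ is bounded deterministically. It involves at most $k_*:=t_2/T_1\le2M/n^2$ intervals. Using $r^{-1}\le T_1r^{-2}e^{r/T_1}$ and $\sum_ir_i\le t_2$, we get
\[
R_2\le e^{k_*}\sum_{k\le k_*}\frac{(n^2t_2)^k}{k!}\le\big(e^2n^2T_1\big)^{k_*}\le e^M .
\]

For $R_1$, let $\tilde f(r):=n^{-10}r^{-1}1_{\{T_*\le r\le T_1\}}$. By~\eqref{e:splice}, $R_1\le n^{24\kappa}e^{A_{\tilde f}(t_2)}$, and $n^{24\kappa}=e^{CM}$. By~\eqref{e:hk}, $\bbE A_{\tilde f}(t_2)\le M$. There are $O(\log n)$ non-zero terms $\tilde f_T$. Each is at most $2n^{-6}$ and has $t_2/T\le4n^5M$. So the Self-intersection Lemma gives $\bbE e^{2A_{\tilde f}(t_2)}\le e^{3M}$, which proves the claim.

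Since $\Psi\le1$, the Cauchy--Schwarz inequality applied to~\eqref{e:R} yields $\bbE_o\Psi(X[0,t_2])\ge e^{-CM}$. By translation invariance the starting point is irrelevant. This proves Theorem~\ref{t:phA} when $M\ge\sqrt n$.

\subsection{The case $M<\sqrt n$}
Now we cannot afford a power of $n$ for each long loop. We use instead the rooted isomorphism, which supplies one main trajectory, and insert the long loops into it. Note that $\log N\le2n$.

By the matrix-tree theorem, $\det(G^o)^{-1}=\det'(-\cG)/N^2$. So if $v$ is distributed according to Lebesgue measure, then $v+\varphi^o$ is distributed according to $\sqrt{\pi/M}\,\Pi$. Let $\gamma_0$ and $\cL=\cS\cup\cL'$ be as in Theorem~\ref{t:iso}(ii), where $v$ carries Lebesgue measure on $\{|v-h|\le n^{9/10}\}$. We call the resulting measure the \emph{mass}. Since $\rmd v=\rmd(v^2)/(2v)$, the distribution of $\gamma_0$ is at most $n^{-1}W_o$.

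Combine Lemma~\ref{l:wall}, \eqref{e:short} and the Exchange Lemma as before. They give mass at least $e^{-CM}$ to the event that $\gamma_0\cup\cL'\cup\cB$ visits every vertex and
\begin{equation}\label{e:window}
|\gamma_0|+|\cL'|\in\cJ:=\big[(t^A-Cn)N^2,\,(t^A+Cn)N^2\big].
\end{equation}
We discard two exceptional events.

The first is that $\cL'$ has a loop longer than $T^*:=C_4MnN^2$. The mean hitting time of $o$ is at most $CnN^2$ from every vertex. So the smallest eigenvalue of $-\cG$ killed at $o$ is at least $c/(nN^2)$. For $s\ge N^2$ the trace of the killed semigroup is then at most $Ce^{-cs/(nN^2)}$. It follows that the event has probability at most $Ce^{-cC_4M}$. For any fixed $\cL'$, the paths $\gamma_0$ which satisfy~\eqref{e:window} have mass at most $C$, by~\eqref{e:hk}. So this event is negligible if $C_4$ is large.

The second is that some loop of $\cL'$ or $\cB$ is rooted at a vertex $z$ with $L_{\gamma_0}(z)<\theta'$. For $z\ne o$, the variable $L_{\gamma_0}(z)$ is a sum of a Poisson$(v^2/G^o(z,z))$ number of exponential variables with mean $G^o(z,z)\le Cn$. The Chernoff bound gives
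\[
\bbP\big(L_{\gamma_0}(z)<\theta'\big)\le\exp\Big(-\frac{(v-\sqrt{\theta'})^2}{G^o(z,z)}\Big)\le e^{-cn/\log^2n}.
\]
The mean number of loops in $\cL'\cup\cB$ is polynomial in $n$, and so is the length of the range of $v$. So this event is negligible too.

It follows that $\Psi(\{\gamma_0\}\cup\cL')$ has integral at least $e^{-CM}$ over the event where~\eqref{e:window} holds and every loop of $\cL'$ has duration at most $T^*$ and a root $z$ with $L_{\gamma_0}(z)\ge\theta'$. Put
\[
m_0:=\tfrac12\mu^o(T_0<|\gamma|\le T^*),\qquad m_1:=\tfrac12\mu(T_0<|\gamma|\le T^*),\qquad
f(r):=\frac{1_{\{T_0<r\le T^*\}}}{2\theta'r}.
\]
On this event the law of $\cL'$ is at most $e^{-m_0}\sum_k\frac1{k!}\eta^{\otimes k}$, where $\eta(\rmd\gamma)=\sum_zL_{\gamma_0}(z)f(|\gamma|)W_z(\rmd\gamma)$. Drawing a loop from $\eta$ amounts to choosing a time along $\gamma_0$ according to Lebesgue measure, and attaching a loop there with weight $f$. Insert the loops at these times. The result is a path from $o$ to $o$ with duration in $\cJ$, which we continue up to time $t:=\max\cJ$. By~\eqref{e:splice},
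\begin{equation}\label{e:few}
e^{-CM}\le e^{-m_0}\,\bbE_o\Big[\Psi(X[0,t])\,\frac{L_\cJ(o)}n\,e^{A_f(t)}\Big],\qquad
L_\cJ(o):=\int_\cJ1_{\{X_s=o\}}\rmd s .
\end{equation}

We bound the last two factors. By Kac's moment formula and~\eqref{e:hk}, $\bbE L_\cJ(o)^4\le Cn^4$. Next, $f_T\le Cn^{-2}(1+T/N^2)$, and only $T\in[T_0/2,T^*]$ contribute. This gives
\[
\sum_Tf_T\sqrt{1+t/T}\le\frac C{\sqrt n}+\frac Cn\Big(\frac N{\sqrt{T_0}}+\frac{\sqrt{T^*}}N\Big)\le Cn^{-1/4}.
\]
So the Self-intersection Lemma gives $\bbE e^{4(A_f(t)-\bbE A_f(t))}\le C$. Since $m_1\le CM+C\log n$ and $t\le2n^2N^2$,
\[
\bbE A_f(t)=\frac{t\,m_1}{\theta'N^2}\le m_1\Big(1+\frac2{\log n}\Big)\le m_1+CM .
\]
Finally, $e^{-r/T^*}-e^{-2r/T_0}\ge1/5$ for $T_0<r\le T^*$. By~\eqref{e:root},
\[
m_1-m_0\le\frac52\int_0^\infty\big(e^{-\ell/G_{1/T^*}}-e^{-\ell/G_{2/T_0}}\big)\frac{\rmd\ell}\ell
=\frac52\log\frac{G_{1/T^*}}{G_{2/T_0}}\le C\log(CM),
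\]
because $G_{1/T^*}\le CnM$ and $G_{2/T_0}\ge cn$. H\"older's inequality with exponents $2,4,4$ in~\eqref{e:few} now gives $\bbE_o\Psi(X[0,t])\ge e^{-CM}$. This completes the proof of Theorem~\ref{t:phA}.\qed

\section{Proof of Theorem~\ref{t:phB} (Phase B)}\label{s:6}
At the times of a Poisson process of rate $\varepsilon g$ on $[0,t]$, insert into $X[0,t]$ independent loops, drawn from $\rho_z/g$ with $z$ the current position. The probability that the new path visits every vertex is $\bbE\Psi(X[0,t])$.

Let $J$ be the total duration of the inserted loops. It is compound Poisson with jump intensity $\varepsilon t\,p_re^{-ar}1_{\{r\ge T_*\}}\rmd r$. Hence
\[
\bbE J\le\varepsilon tS\le\frac{(t^B+n)N^2}{1-1/\log n}\le(t^B+3n)N^2 .
\]
With $\lambda=an^{-1/8}$, the estimates~\eqref{e:hk} and~\eqref{e:par} give
\[
\log\bbE\,e^{\lambda(J-\bbE J)}\le\varepsilon t\lambda^2\int_0^\infty r^2p_re^{-ar/2}\rmd r\le\frac{C\varepsilon t\lambda^2\chi}{a^2}\le CMn^{1/4}\log n .
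\]
Since $\lambda nN^2=Mn^{3/8}$, we obtain
\begin{equation}\label{e:J}
\bbP\big(J>(t^B+4n)N^2\big)\le e^{-n^{1/4}M}.
\end{equation}

Let $t':=t+(t^B+4n)N^2$ and $f(r):=\varepsilon e^{-ar}1_{\{r\ge T_*\}}$, so that $\bbE A_f(t')=\varepsilon gt'$. On the event $J\le t'-t$, continue the new path by a free walk up to time $t'$. By~\eqref{e:splice}, its law on this event has density at most $e^{-\varepsilon gt}e^{A_f(t')}$ with respect to the law of the walk. By the Cauchy--Schwarz inequality, the probability that $J\le t'-t$ and the new path visits every vertex is at most
\begin{equation}\label{e:cs}
\bbP(\tau\le t')^{1/2}\;e^{\varepsilon g(t'-t)}\;\Big(\bbE\,e^{2(A_f(t')-\bbE A_f(t'))}\Big)^{1/2}.
\end{equation}
By~\eqref{e:par}, $\varepsilon g(t'-t)\le CM\log^3n/\sqrt n$. Since $1+T/N^2\le\chi(1+aT)$, we also have
\[
f_T\le C\,\frac{\log n}n\,aT(1+aT)e^{-aT}.
\]
Thus $\sum_Tf_T\le C\log n/n$, and
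\[
\Big(\sum_Tf_T\sqrt{1+t'/T}\Big)^2\le C\,\frac{\log^2n}{n^2}(1+at')\le CM\frac{\log^2n}{\sqrt n}.
\]
By the Self-intersection Lemma applied to $2f$, the product of the last two factors in~\eqref{e:cs} is at most $e^M$. Together with~\eqref{e:J}, this proves the theorem.\qed

\section{Proof of Theorem~\ref{t:up}}\label{s:7}
In the next two lemmas $k$ is large and $n=\log k$. The first transfers tightness from the torus to a cloud.

\begin{lem}\label{l:pos}
There is $C_0$ such that $\bbP(\Lambda_k>\theta_k-C_0n)\ge10^{-3}$.
\end{lem}

\begin{proof}
Take $N=20k$, so that $\bbT$ is covered by $100$ translates of $U_k$. By Theorem~\ref{t:Z} there is $C$ with $\bbP(\tau>(\theta_k-Cn)N^2)\ge1/2$. Let $t:=(\theta_k-Cn-n)N^2$.

Fix one translate and couple the walk with its cloud. Use Lemma~\ref{l:prof}(i) with a single rectangle and $\lambda=1/n$. For large $C'$, it shows that $\min_x\langle L_t,\omega_x\rangle\ge t/N^2-C'n$ except with probability $10^{-3}$. Also, the walk stays in the translate of $D_k$ throughout $[t,t+nN^2]$ with probability at most $10^{-3}$. Outside these two events, $\Lambda_k\le t/N^2-C'n$ implies that the translate of $U_k$ is covered by time $t+nN^2$. A union bound gives
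\[
\tfrac12\le100\Big(\bbP\big(\Lambda_k>t/N^2-C'n\big)+2\cdot10^{-3}\Big).\qedhere
\]
\end{proof}

\begin{lem}\label{l:tail}
For all $y\ge0$, $\bbP(\Lambda_k\le\theta_k-yn)\le Ce^{-cy}$.
\end{lem}

\begin{proof}
We may assume that $y$ is large and that $u:=\theta_k-yn\ge0$, so that $y\le2n$. Let $R:=\lceil\sqrt y\,\rceil$ and $k':=\lfloor k/(10R)\rfloor$. Place in $U_k$ disjoint closures of $R^2$ translates of $D_{k'}$. For large $y$,
\[
\theta_{k'}-C_0n\ge\theta_k-4n\log(20R)-C_0n\ge u+yn/2 .
\]
Run the walk on the wired $D_k$ up to $\partial$-time $u$, coupled with $R^2$ independent $k'$-clouds. If $U_k$ is covered, one of two things happens. Either every small cloud has $\Lambda_{k'}\le u+yn/2$, or some small box has $\max_x\langle L,\omega'_x\rangle>u+yn/2$.

By Lemma~\ref{l:pos}, the first event has probability at most $(1-10^{-3})^{R^2}$. By Lemma~\ref{l:prof}(ii) with $\lambda=1/n$, the second has probability at most $2R^2(20R)^Ce^{-y/2}$.
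\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:up}]
Place in each rectangle $Q_i$ two translates of $D_K$ with disjoint closures, and couple the walk with independent clouds by Lemma~\ref{l:cloud}. Let $\Lambda^j$ be the cover level of the $j$-th cloud.

Each $Q_i$ contains a translate $D^j$ with $X_0\notin D^j$. If $\tau\le t$, then $U^j$ has been covered by excursions from $\partial D^j$, and so $\Lambda^j\le\ell_i(t)+\osc_j$. Therefore, on $\{\tau\le t\}$,
\[
\sum_i\big(\theta_K-\ell_i(t)\big)_+\le\sum_j(\theta_K-\Lambda^j)_++\sum_j\osc_j .
\]
There are at most $M$ translates. By Lemma~\ref{l:tail} and independence,
\[
\bbE\exp\Big(\frac cn\sum_j(\theta_K-\Lambda^j)_+\Big)\le e^{CM}.
\]
By Lemma~\ref{l:prof}(i) and $t\le3n^2N^2$, we also have $\bbE\exp(n^{-1}\sum_j\osc_j)\le e^{CM}$. Markov's inequality finishes the proof.
\end{proof}

\appendix
\section{Appendix: Proofs of preliminary statements}\label{s:app}

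\begin{proof}[Proof of Lemma~\ref{l:cloud}]
We build the walk from the clouds. Give each pair $(j,x)$ the clock $\langle L_t,\omega^j_x\rangle$, which runs at speed $\omega_x^j(w)$ while the walk is at $w\in\partial D^j$. Suppose that this clock reaches the height of a path of the $j$-th cloud which starts at $x$. The walk then follows an independent excursion from $w$, conditioned to enter $U^j$ at $x$, until it reaches $x$. After that it follows the path from the cloud. All other moves, including the excursions which miss $U^j$, are made at their usual rates with fresh randomness.

The clock $(j,x)$ rings at rate $q(x)\omega_x(w)=q(w,x)$. By the lack of memory of Poisson processes, the resulting process is the simple random walk. The stated property holds by construction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:prof}]
For $y\in D_k\setminus U_k$, let $\alpha_y(w)$ be the probability that the walk from $y$ exits $D_k$ at $w$ before hitting $U_k$. Let $Y:=\{y:3k/2\le|y|_\infty\le5k/2\}$. For $y\in Y$, comparison with a half-plane gives $\alpha_y(w)\le C/k$. We first show that, for every function $F$ on $\partial D_k$,
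\begin{equation}\label{e:mv}
\max_x|\langle F,\omega_x\rangle|\le\frac C{|Y|}\sum_{y\in Y}|\langle F,\alpha_y\rangle| .
\end{equation}
Decompose the walk from $x$ at its first visit to $\{|y|_\infty=2k\}$. This writes $\omega_x$ as a non-negative combination of the measures $\alpha_y$ with $|y|_\infty=2k$. These measures have mass at least $c$, so the coefficients sum to at most $C$. The function $y\mapsto\langle F,\alpha_y\rangle$ is harmonic on $D_k\setminus U_k$. The exit distribution of a disc of radius $r$, seen from its center, is at most $C/r$ at each point~\cite[Lemma 6.3.7]{LL}. Averaging over radii between $k/8$ and $k/4$ gives~\eqref{e:mv}.

(i) Apply~\eqref{e:mv} with $F=L_t-\ell_{i(j)}(t)$. By Jensen's inequality and a sum over the $2^m$ choices of signs, it suffices to bound $\bbE e^{\langle L_t,V\rangle}$ when
\[
V=C\lambda\sum_j\pm\Big(\alpha_{y_j}-\frac{\langle1,\alpha_{y_j}\rangle}{|Q_{i(j)}|}1_{Q_{i(j)}}\Big)
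\]
for fixed points $y_j$ and fixed signs. As the walk is stationary and reversible, the Feynman--Kac formula gives
\begin{equation}\label{e:fk}
\log\bbE\,e^{\langle L_t,V\rangle}\le t\sup_{\|\phi\|_2=1}\Big(\langle V,\phi^2\rangle-\frac1{2\pi}\|\nabla\phi\|_2^2\Big).
\end{equation}
Let $F$ be a function on a rectangle $Q=Q_{i(j)}$, with mean $\bar F$. Compare $F(w)$ with the average of $F$ over the row or column through $w$ which crosses the corresponding side of $D^j$. With the $L^1$ Poincar\'e inequality, this gives
\[
\sum_{w\in\partial D^j}|F(w)-\bar F|\le C\sum_Q|\nabla F|+\frac Ck\sum_Q|F-\bar F|\le C\sum_Q|\nabla F| .
\]
Take $F=\phi^2$, use $\alpha_{y_j}\le C/k$ and sum over $j$. We get $\langle V,\phi^2\rangle\le C\lambda k^{-1}\|\nabla\phi\|_2\|\phi\|_2$. The right side of~\eqref{e:fk} is therefore at most $C\lambda^2t/k^2$.

(ii) Let $G^D$ be the Green function of the walk killed on leaving $D_k$. Let $\alpha$ be one of the measures $\alpha_y$, $y\in Y$, of the small box. From $\alpha\le C/k'$ and the logarithmic bound on $G^D$ we get
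\[
\max_x\sum_wG^D(x,w)\alpha(w)\le\Lambda:=C\log(k/k').
\]
The excursions from the wired boundary form a Poisson process. So, by Kac's moment formula, for $|s|\Lambda\le1/2$,
\[
\log\bbE\,e^{s\langle L,\alpha\rangle}=u\sum_{p\ge1}s^p\sum_{w_1,\dots,w_p}\alpha(w_1)G^D(w_1,w_2)\alpha(w_2)\cdots G^D(w_{p-1},w_p)\alpha(w_p).
\]
The term $p=1$ equals $su\langle1,\alpha\rangle$, and the remaining terms sum to at most $2us^2\Lambda$ in absolute value. Hence $\bbE e^{s|\langle L-u,\alpha\rangle|}\le2e^{2us^2\Lambda}$. The claim follows from~\eqref{e:mv} and Jensen's inequality.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Abe} Y.~Abe. Second-order term of cover time for planar simple random walk. \emph{J. Theoret. Probab.} 34, 2021.
\bibitem{BK} D.~Belius and N.~Kistler. The subleading order of two dimensional cover times. \emph{Probab. Theory Related Fields} 167, 2017.
\bibitem{BRZ} D.~Belius, J.~Rosen and O.~Zeitouni. Tightness for the cover time of the two dimensional sphere. \emph{Probab. Theory Related Fields} 176, 2020.
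\bibitem{BGM} I.~Benjamini, O.~Gurel-Gurevich and B.~Morris. Linear cover time is exponentially unlikely. \emph{Probab. Theory Related Fields} 155, 2013.
\bibitem{BDG} E.~Bolthausen, J.-D.~Deuschel and G.~Giacomin. Entropic repulsion and the maximum of the two-dimensional harmonic crystal. \emph{Ann. Probab.} 29, 2001.
\bibitem{BZ} M.~Bramson and O.~Zeitouni. Tightness for a family of recursion equations. \emph{Ann. Probab.} 37, 2009.
\bibitem{CGPV} F.~Comets, C.~Gallesco, S.~Popov and M.~Vachkovskaia. On large deviations for the cover time of two-dimensional torus. \emph{Electron. J. Probab.} 18, 2013.
\bibitem{CLS} A.~Cortines, O.~Louidor and S.~Saglietti. A scaling limit for the cover time of the binary tree. \emph{Adv. Math.} 391, 2021.
\bibitem{DPRZ} A.~Dembo, Y.~Peres, J.~Rosen and O.~Zeitouni. Cover times for Brownian motion and random walks in two dimensions. \emph{Ann. of Math.} 160, 2004.
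\bibitem{DRZ} A.~Dembo, J.~Rosen and O.~Zeitouni. Limit law for Brownian cover time of the two dimensional torus. arXiv:2610.03555, 2026.
\bibitem{Ding12} J.~Ding. On cover times for 2D lattices. \emph{Electron. J. Probab.} 17, 2012.
\bibitem{Ding13} J.~Ding. Exponential and double exponential tails for maximum of two-dimensional discrete Gaussian free field. \emph{Probab. Theory Related Fields} 157, 2013.
\bibitem{DLP} J.~Ding, J.~R.~Lee and Y.~Peres. Cover times, blanket times, and majorizing measures. \emph{Ann. of Math.} 175, 2012.
\bibitem{DiRoZe} J.~Ding, R.~Roy and O.~Zeitouni. Convergence of the centered maximum of log-correlated Gaussian fields. \emph{Ann. Probab.} 45, 2017.
\bibitem{DK} Q.~Dubroff and J.~Kahn. Linear cover time is exponentially unlikely. \emph{Ann. Probab.} 53, 2025.
\bibitem{EKMRS} N.~Eisenbaum, H.~Kaspi, M.~B.~Marcus, J.~Rosen and Z.~Shi. A Ray--Knight theorem for symmetric Markov processes. \emph{Ann. Probab.} 28, 2000.
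\bibitem{LL} G.~F.~Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.
\bibitem{LeGall} J.-F.~Le Gall. Exponential moments for the renormalized self-intersection local time of planar Brownian motion. \emph{S\'eminaire de Probabilit\'es} XXVIII, 1994.
\bibitem{LeJan} Y.~Le Jan. \emph{Markov Paths, Loops and Fields}. Lecture Notes in Mathematics 2026, Springer, 2011.
\bibitem{LSX} X.~Li, J.~Shi and Q.~Xu. Large deviations of cover time of tori in dimensions $d\ge3$. Preprint, 2024.
\bibitem{LS24} O.~Louidor and S.~Saglietti. Tightness for the cover time of wired planar domains. Preprint, 2024.
\bibitem{LS26} O.~Louidor and S.~Saglietti. A limit in law for the cover time and last visited vertex of wired planar domains. arXiv:2602.21277, 2026.
\bibitem{Lupu} T.~Lupu. From loop clusters and random interlacements to the free field. \emph{Ann. Probab.} 44, 2016.
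\bibitem{Pitt} L.~D.~Pitt. Positively correlated normal variables are associated. \emph{Ann. Probab.} 10, 1982.
\bibitem{PT} S.~Popov and A.~Teixeira. Soft local times and decoupling of random interlacements. \emph{J. Eur. Math. Soc.} 17, 2015.
\bibitem{Zhai} A.~Zhai. Exponential concentration of cover times. \emph{Electron. J. Probab.} 23, 2018.
\bibitem{Zhou} Y.~Zhou. A limit law for the cover time of the two-dimensional discrete torus. arXiv:2610.01852, 2026.
\end{thebibliography}

\end{document}
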